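\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{defn}{Definition}
\newtheorem{exempl}{Example}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\title{Moment-angle manifolds and Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The LVMB construction gives a torus-invariant complex structure on the product of a moment-angle complex with some circles, provided that the underlying simplicial complex is a starshaped sphere. This hypothesis is known to be necessary. We show that it disappears if copies of a fixed Inoue surface are allowed among the factors: an invariant complex structure then exists for every simplicial sphere. More precisely, it exists exactly when the moment-angle complex is a topological manifold. The same method shows that every closed stably parallelizable manifold is a direct factor of a compact complex manifold.
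\end{abstract}

\section*{Introduction}

Many non-K\"ahler compact complex manifolds are leaf spaces of linear actions. This is the case for the manifolds of Hopf \cite{Ho} and of Calabi and Eckmann \cite{CE}, for the LVM manifolds of L\'opez de Medrano, Verjovsky and Meersseman \cite{LV,M}, and for Bosio's LVMB manifolds \cite{B}. Their topology is described by moment-angle complexes $\cZ_K$. Bosio and Meersseman \cite{BM} treated the case where $K$ is the boundary of a polytope. Tambour \cite{T} proved that the complex associated with an LVMB manifold is a starshaped sphere, that is, it underlies a complete simplicial fan. He also proved that, for such a sphere, $\cZ_K\times T^a$ is a complex manifold for a suitable $a$. Panov and Ustinovsky \cite{PU} obtained this existence result independently.

These structures are invariant under the natural torus action, circle factors included. Ishida's classification \cite{Is} shows that one cannot go further in this form: if $\cZ_K\times T^a$ has such a structure, then $K$ is starshaped. But there are non-starshaped spheres \cite{ES}. For a general sphere, even the existence of a smooth structure on $\cZ_K$ was settled only recently, by Choi and Jang \cite{CJ}, who also show that there may be no equivariant one.

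Our aim is to remove the hypothesis on $K$. By Ishida's theorem some factor other than circles is needed, and we prove that copies of one Inoue surface $\cI$ \cite{In} always suffice. The construction also applies to manifolds without any symmetry. Brender \cite{Br} showed that an almost complex manifold becomes complex after multiplication by a Euclidean space. Compact factors are much less understood: the first complex structure on $S^4\times T^2$ appears in \cite{GTY}.

Several ingredients come from earlier work. A hypersurface transverse to a holomorphic flow becomes a complex manifold after multiplication by a circle; this idea underlies \cite{Ha,LN}. Our local model is a complex analogue of the affine tori with non-injective developing map found in \cite{ST,Be}. Toric and Inoue-type constructions were combined in a different way by Battisti and Oeljeklaus \cite{BO}. Our interpolation of signs on a grid recalls Viro's patchworking. As in \cite{CJ}, smoothing relies on \cite{KS}. What we add is a holomorphic flow whose critical levels form an arbitrarily fine grid, and the observation that any invariant hypersurface can be made transverse to it.

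The first part constructs this flow, and the second proves the transversality statement. The third part deduces the complex structures. In the fourth, we smooth $\cZ_K\times\cI^2$ equivariantly. The fifth part assembles these results for moment-angle complexes. Here are the precise statements.

\begin{thm}\label{main}
Let $K$ be a simplicial complex of dimension $n-1$ on $\{1,\dots,m\}$. The following assertions are equivalent:
\begin{enumerate}
\item $K$ is a generalized homology sphere.
\item For some $a\le n+14$ and $b\le 3m+2n+29$, the space $\cZ_K\times T^a\times\cI^b$ has a complex structure invariant under $T^m\times T^a$.
\item $\cZ_K\times N$ has a complex structure for some nonempty closed manifold $N$.
\end{enumerate}
In particular, assertion 2 holds for every simplicial sphere.
\end{thm}

\begin{thm}\label{framed}
If $M$ is a closed stably parallelizable smooth manifold of dimension $n$, then the smooth manifold $M\times T^{n+2}\times\cI^{2n+2}$ has a complex structure.
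\end{thm}

The class of complexes in Theorem \ref{main} is the largest possible, and one can have $b=0$ in assertion 2 only for starshaped spheres. We do not decide whether $\cZ_K\times T^a$ has a \emph{non-invariant} complex structure for every sphere $K$. We do not claim that the bounds on $a$ and $b$ are optimal.

\subsection*{Notations}
\begin{itemize}
\item $\D$ is the closed unit disk, and $T^k=(S^1)^k$ acts on $\C^k$ coordinatewise. Tori act trivially on all factors for which no action is indicated.
\item On $\C^k$ we put $r_j=|v_j|$ and $r=(r_1,\dots,r_k)$. The unit radial vector field of the $j$-th coordinate is $\partial_j$; it is defined where $r_j\ne0$.
\item For a simplicial complex $K$ on $\{1,\dots,m\}$ (not every element has to be a vertex),
\[\cZ_K=\{z\in\D^m:\ \{j:|z_j|<1\}\in K\}.\]
\item A complex $K$ of dimension $n-1$ is a \emph{generalized homology sphere} if, for every $\sigma\in K$ including $\emptyset$, the link $\lk\sigma$ has the reduced integral homology of $S^{n-1-|\sigma|}$. Every simplicial sphere has this property, and the property passes to links.
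\item A complex structure on a topological space is a holomorphic atlas. On a smooth manifold, it is required to induce the given smooth structure.
\end{itemize}

\section{Construction of the local model}

\subsection{The Inoue surface}

We recall the construction of \cite{In}. Fix a matrix in $SL_3(\Z)$ with a real eigenvalue $\alpha>1$ and two non-real eigenvalues $\beta,\bar\beta$, for instance the companion matrix of $X^3-X-1$. Let $(a_j)\in\R^3$ and $(b_j)\in\C^3$ be eigenvectors for $\alpha$ and $\beta$. The three vectors $(a_j,b_j)$ generate a lattice $\Lambda$ of $\R\times\C\subset\C^2$, and $\Lambda$ is preserved by $g(w,z)=(\alpha w,\beta z)$. So $g$ induces an automorphism of the complex surface $\cC=\C^2/\Lambda$.

Write $w=y+ix$, and let $E$ be the real torus $(\R\times\C)/\Lambda$. As a smooth manifold, $\cC=\R\times E$, the first coordinate being $x$. We have $g(x,e)=(\alpha x,Ae)$ for an automorphism $A$ of $E$. The Inoue surface is
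\[\cI=\widetilde\cI/\langle g\rangle,\qquad\text{where }\ \widetilde\cI=\R_{>0}\times E.\]
It is a closed manifold. It is also parallelizable: if $\alpha^\mu=\beta$, then $x\partial_x$, $x\partial_y$ and the real and imaginary parts of $x^\mu\partial_z$ form an invariant frame.

\subsection{A holomorphic flow with infinitely many critical levels}

\begin{prop}\label{model}
The smooth manifold $\C\times\cI^2$ carries a complex structure and a complete real vector field $\Xi$ such that:
\begin{enumerate}
\item both are invariant under the rotations of $\C$;
\item the flow of $\Xi$ consists of biholomorphisms;
\item $\Xi$ projects to the vector field $\sin r\cos r\,\partial_r$ of $\C$.
\end{enumerate}
\end{prop}

\begin{proof}
For $v\in\C$ and $r=|v|$, the functions $\cos r$ and $(\sin r)/r$ are smooth in $v$. Define $\Psi:\C\times\widetilde\cI\times\widetilde\cI\to\cC\times\cC\times\C$ by
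\[
\Psi\big(v,(\rho_1,e_1),(\rho_2,e_2)\big)=\big((x_1,e_1),(x_2,e_2),u\big),
\]
\[
x_1=\rho_1\cos r,\qquad x_2=\rho_2\,\frac{\sin r}{r},\qquad u=\frac{\rho_1}{\rho_2}\,v .
\]
We claim that $\Psi$ is a local diffeomorphism. At $v=0$, the differential of $(x_1,x_2,u)$ is $(d\rho_1,d\rho_2,(\rho_1/\rho_2)dv)$, which is invertible. For $v\ne0$ we have $u\neq0$ and
\begin{equation}\label{polar}
x_1+i|u|x_2=\rho_1e^{ir}.
\end{equation}
Locally, this gives $\rho_1$ and $r$ as smooth functions of $(x_1,x_2,u)$. Then $\rho_2=\rho_1r/|u|$ and $v=\rho_2u/\rho_1$. The claim follows.

Pull back the complex structure of $\cC\times\cC\times\C$ by $\Psi$. Let $\Xi$ be the pullback of the generator of the holomorphic flow $(c_1,c_2,u)\mapsto(c_1,c_2,e^tu)$. The map $\Psi$ carries the action of $g$ on the first copy of $\widetilde\cI$, its action on the second copy, and the rotation by $e^{i\theta}$ to the maps sending $(c_1,c_2,u)$ to
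\[
(gc_1,c_2,\alpha u),\qquad (c_1,gc_2,\alpha^{-1}u),\qquad (c_1,c_2,e^{i\theta}u)
\]
respectively. These three maps are biholomorphisms commuting with the flow. Hence the complex structure and $\Xi$ descend to $\C\times\cI^2$, assertion 1 holds, and the local flow of $\Xi$ is holomorphic.

Along $\Xi$, the quantities $x_1$, $x_2$ and $\arg v=\arg u$ are constant, while $|u|'=|u|$. Differentiating \eqref{polar}, we get $i\rho_1\sin r=(\rho_1'+i\rho_1r')e^{ir}$, whence $r'=\sin r\cos r$. This proves assertion 3 for $v\neq0$, and everywhere by continuity. Finally, $\Xi$ is complete because its projection is bounded and $\cI^2$ is compact.
\end{proof}

\begin{rmq}
The levels $r=\pi/2,\ \pi,\ 3\pi/2,\dots$ are alternately attracting and repelling. They are sent by $\Psi$ to the Levi-flat hypersurfaces $x_1=0$ and $x_2=0$. The role of the lattice $\Lambda$ is to make these levels compact.
\end{rmq}

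\section{Invariant hypersurfaces and transversality}

\begin{defn}
An \emph{invariant hypersurface} of $\C^k$ is a closed smooth $T^k$-manifold $H$, together with an equivariant local diffeomorphism $\varphi:H\times\R\to\C^k$ which is injective on each orbit.
\end{defn}

\begin{exempl}
The boundary of a smoothly bounded, bounded Reinhardt domain is an invariant hypersurface. Note that the definition also allows self-intersections.
\end{exempl}

Consider on $\C^k$ the smooth vector field
\[\xi=\sum_{j=1}^k\sin r_j\cos r_j\,\partial_j .\]

\begin{prop}\label{transverse}
Every invariant hypersurface $H$ of $\C^k$ has an equivariant immersion into $\C^k$ which is transverse to $\xi$.
\end{prop}

\begin{proof}
Let $f:H\times\R\to\R$ be the projection and $U=H\times[-1,1]$. We use $\varphi$ to pull back the Euclidean metric, the functions $r_j$ and the fields $\partial_j$. We will replace $f$ by a function adapted to a fine grid.

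\medskip\noindent
\emph{Step 1: an auxiliary vector field.}
Put $d_j=\partial_jf$ where $r_j\ne0$, and $d_j=0$ elsewhere. Since $f$ is invariant, the $j$-th complex component of its gradient is radial, and it vanishes where $r_j=0$. So $d_j$ is continuous and $\sum d_j^2=|\nabla f|^2>0$. Choose $\gamma>0$ such that $\max_j|d_j|>\gamma$ on $U$. Choose a smooth function $\kappa$ with $\kappa=0$ on $[-\gamma,\gamma]$ and $t\kappa(t)>0$ for $|t|>\gamma$. The vector field
\[\eta=\sum_j\kappa(d_j)\,\partial_j\]
is invariant. It is smooth, because $\kappa(d_j)$ vanishes near $r_j=0$. We have $\eta f>0$ on $U$. Hence each trajectory of $\eta$ in $U$ runs from $f=-1$ to $f=1$ and meets $H\times\{0\}$ exactly once.

\medskip\noindent
\emph{Step 2: charts.}
The map $\varphi$ is a local diffeomorphism and is injective on each orbit, so it embeds an invariant neighborhood of each orbit. By compactness, there is $\varepsilon>0$ such that, for every $w\in U$, it has an equivariant local inverse on the connected set
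\[\{v\in\C^k:\ \|r(v)-r(w)\|_\infty<3\varepsilon\}\]
sending $\varphi(w)$ to $w$. Read in this chart, $f$ is a function $F_w$ of $r$. By uniqueness of local inverses, $F_w$ and $F_{w'}$ agree on their common domain when $w'$ is close to $w$. By uniform continuity, we can take $\varepsilon$ so small that, for every $w\in U$:
\begin{enumerate}
\item[(a)] if $|d_j(w)|>\gamma$, then $\partial F_w/\partial r_j$ has the sign of $d_j(w)$ on the whole chart;
\item[(b)] if $f(w)=\pm1$, then $F_w$ has the sign of $f(w)$ on the whole chart.
\end{enumerate}

\medskip\noindent
\emph{Step 3: a staircase function.}
For $l\in\N=\{0,1,2,\dots\}$, put $J(l)=\{l\}$ if $l$ is even and $J(l)=[l-1,l+1]$ if $l$ is odd. For $q\in\N^k$, put $B_q=\varepsilon\prod_jJ(q_j)$. Fix a smooth function $\chi$ which equals $0$ on $(-\infty,1/3]$, equals $1$ on $[2/3,\infty)$, and has $\chi'>0$ in between.

Given $w\in U$, choose $p\in\N^k$ with $r(w)\in\varepsilon(p+[0,1]^k)$. For each vertex $q\in p+\{0,1\}^k$, the box $B_q$ lies within distance $2\varepsilon$ of $r(w)$. So we can define
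\[
s(q)=\begin{cases}1&\text{if }\max_{B_q}F_w\ge0,\\-1&\text{otherwise.}\end{cases}
\]
Put $\lambda_j=\chi(r_j(w)/\varepsilon-p_j)$. Let $\omega_j(q)$ be $1-\lambda_j$ if $q_j=p_j$, and $\lambda_j$ if $q_j=p_j+1$. Define
\[\psi(w)=\sum_{q\in p+\{0,1\}^k}s(q)\prod_j\omega_j(q).\]
Near a wall $r_j\in\varepsilon\N$, only the vertices on this wall contribute, and the formula does not depend on $r_j$. Moreover, the signs $s(q)$ are locally constant in $w$, by Step 2. Therefore $\psi$ is a well-defined smooth invariant function on $U$. By (b), $\psi=\pm1$ where $f=\pm1$. Denoting the $j$-th basis vector by $\mathbf 1_j$, we have
\begin{equation}\label{der}
\partial_j\psi=\frac1\varepsilon\,\chi'\Big(\frac{r_j}\varepsilon-p_j\Big)\sum_{q:\ q_j=p_j}\big(s(q+\mathbf 1_j)-s(q)\big)\prod_{l\ne j}\omega_l(q).
\end{equation}

\medskip\noindent
\emph{Step 4: the field $\xi_\varepsilon=\sum_j\sin(\pi r_j/\varepsilon)\,\partial_j$ satisfies $\xi_\varepsilon\psi>0$ on $\{\psi=0\}$.}
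If $p_j$ is even, then $\sin(\pi r_j/\varepsilon)\ge0$ and $B_q\subset B_{q+\mathbf 1_j}$, so all the differences in \eqref{der} are $\ge0$. If $p_j$ is odd, the sine is $\le0$ and the inclusion is reversed, so they are all $\le0$. Thus every term in the expansion of $\xi_\varepsilon\psi$ is nonnegative.

Suppose that $\psi(w)=0$. The vertices $q$ with positive weight $\prod_j\omega_j(q)$ are the vertices of a face of the cube, whose directions are the indices $j$ with $0<\lambda_j<1$. As a weighted average of their signs vanishes, $s$ is not constant on this face. So $s$ changes along one of its edges, say in direction $j$. Since $0<\lambda_j<1$, neither $\chi'(r_j/\varepsilon-p_j)$ nor $\sin(\pi r_j/\varepsilon)$ vanishes. The term given by this edge is therefore positive.

\medskip\noindent
\emph{Step 5: we have $\eta\psi\ge0$ on $U$.}
Both $\max J(l)$ and $\min J(l)$ are nondecreasing functions of $l$. If $d_j(w)>\gamma$, then $F_w$ is increasing in $r_j$ by (a). Its maximum on $B_q$ is then attained at $r_j=\varepsilon\max J(q_j)$, so $s(q+\mathbf 1_j)\ge s(q)$ and $\partial_j\psi(w)\ge0$. If $d_j(w)<-\gamma$, the maximum is attained at $r_j=\varepsilon\min J(q_j)$, and in the same way $\partial_j\psi(w)\le0$. In the remaining case $\kappa(d_j(w))=0$. So each term of $\eta\psi$ is nonnegative.

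\medskip\noindent
\emph{Step 6: conclusion.}
For $\delta>0$, put $\psi_\delta=\psi+\delta f$. Then $\eta\psi_\delta>0$ on $U$, and $\psi_\delta$ has the sign of $f$ on $\partial U$. Hence $H_\delta=\{\psi_\delta=0\}$ is a smooth hypersurface which meets each trajectory of $\eta$ exactly once, transversally. By Step 1, it is equivariantly diffeomorphic to $H$.

We have $H_\delta\subset\{|\psi|\le\delta\}$. By Step 4 and compactness, for small $\delta$ the function $\xi_\varepsilon\psi$ is bounded below on this set by a positive constant independent of $\delta$. So $\xi_\varepsilon\psi_\delta>0$ on $H_\delta$ when $\delta$ is small enough. The homothety of ratio $\pi/(2\varepsilon)$ sends $\xi_\varepsilon$ to $(\pi/\varepsilon)\xi$. The restriction of $\frac{\pi}{2\varepsilon}\varphi$ to $H_\delta$ is the required immersion.
\end{proof}

\section{Construction of the complex structures}

\begin{thm}\label{hyper}
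If $H$ is an invariant hypersurface of $\C^k$, then $H\times S^1\times\cI^{2k}$ has a complex structure invariant under $T^k\times S^1$.
\end{thm}

\begin{proof}
Take the product of $k$ copies of the model of Proposition \ref{model}. We get a $T^k$-invariant complex structure on $\C^k\times\cI^{2k}$, and a flow of biholomorphisms $\Phi_t$ which commutes with $T^k$ and covers the flow of $\xi$. Let $\iota:H\to\C^k$ be given by Proposition \ref{transverse}, and define
\[
G:H\times\R\times\cI^{2k}\to\C^k\times\cI^{2k},\qquad G(h,t,y)=\Phi_t(\iota(h),y).
\]
By transversality, $G$ is a local diffeomorphism along $t=0$. It is then a local diffeomorphism everywhere, since $G(h,t+t',y)=\Phi_{t'}(G(h,t,y))$. The same identity shows that the complex structure pulled back by $G$ is invariant under translations of $t$. It is also invariant under $T^k$, because $G$ is equivariant. It remains to divide $\R$ by $\Z$.
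\end{proof}

To produce hypersurfaces, we use Hirsch's theorem \cite{Hi}: a parallelizable manifold of dimension $d$ without compact components has a local diffeomorphism to $\R^d$. In particular:
\begin{enumerate}
\item[(H)] If $M$ is a stably parallelizable manifold of dimension $d$, there is a local diffeomorphism $M\times\R\to\R^{d+1}$.
\end{enumerate}
Indeed, $TM\oplus\R$ is stably trivial and has rank greater than $d$, so it is trivial.

\begin{prop}\label{fill}
Let $Z$ be a closed smooth $T^m$-manifold with an equivariant local diffeomorphism $Z\times\R^c\to\C^m\times\R^\ell$ which is injective on each orbit. Let $M$ be a closed stably parallelizable manifold of dimension $c$. Then
\[Z\times M\times T^{\ell+2}\times\cI^{2(m+\ell+1)}\]
has a complex structure invariant under $T^m\times T^{\ell+2}$.
\end{prop}

\begin{proof}
By (H), we have equivariant local diffeomorphisms
\[Z\times M\times\R\longrightarrow Z\times\R^c\times\R\longrightarrow\C^m\times\R^{\ell+1},\]
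both injective on orbits. Multiply by $T^{\ell+1}$, and identify $\R^{\ell+1}\times T^{\ell+1}$ with $(\C^*)^{\ell+1}$ by means of the exponential. This makes $Z\times M\times T^{\ell+1}$ an invariant hypersurface of $\C^{m+\ell+1}$, and Theorem \ref{hyper} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{framed}]
Apply Proposition \ref{fill} with $Z$ a point, $m=0$ and $c=\ell=n$.
\end{proof}

\begin{rmq}
If the torus $E$ is deleted in Section 1, then $\cI$ becomes a circle and $\Psi$ takes its values in $\R^4$. The three symmetries and the flow become linear. The same proofs then show that $M\times T^{3n+4}$ has a flat real affine structure, for every closed stably parallelizable $n$-manifold $M$. So circles alone suffice for affine structures.
\end{rmq}

\section{Homology spheres and equivariant smoothing}

In this section $K$ is a generalized homology sphere of dimension $n-1$. Since $\cZ_K$ may have no equivariant smooth structure \cite{CJ}, we smooth $\cZ_K\times\cI^2$ instead.

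\subsection{Three results on topological manifolds}

All manifolds here are without boundary. A \emph{concordance} between two smooth structures on $Y$ is a smooth structure on $Y\times[0,1]$ inducing them at the two ends. Concordant structures have stably isomorphic tangent bundles.

A smooth structure on $\R^s\times L$ is a \emph{product along $\R^s$} near a subset of a slice $\{t_0\}\times L$ if, around each point of this subset, it is the product of the standard structure of $\R^s$ and a smooth structure on an open subset of $L$. These local structures on $L$ agree on overlaps, since they make the slice a smooth submanifold. We will use the following results.

\begin{enumerate}
\item[(E)] A polyhedral homology manifold of dimension at least $5$ whose vertex links are simply connected is a topological manifold (Edwards \cite{Ed}; see \cite[\S10.4]{D}).
\item[(S)] A contractible topological manifold of dimension at least $5$ has a smooth structure \cite[Essay IV, Theorem 10.1]{KS}.
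\item[(P)] Let $L$ be a topological manifold of dimension at least $6$, and let $\Theta$ be a smooth structure on $\R^s\times L$. Then $\Theta$ is concordant to the product of $\R^s$ and a smooth structure on $L$. Locally, let $B\subset D$ be closed subsets of a slice, suppose that $\Theta$ is a product along $\R^s$ near $B$, and let $V$ be an open neighborhood of $D\setminus B$. Then there is a concordance, constant outside $V$, from $\Theta$ to a structure which is a product along $\R^s$ near $D$ \cite[Essay I, Theorems 5.1 and 5.2]{KS}.
\end{enumerate}

\subsection{Smoothing the orbit space}

The open cone on $K$ is
\[C(K)=\{t\in\R_{\ge0}^m:\ \{j:t_j>0\}\in K\}.\]
We put
\[Y=C(K)\times\cI^2,\qquad Q=\{y\in Y:\ t_j(y)\le1\text{ for all }j\}.\]
The set $Q$ is compact. For $\sigma\in K$, put $Q_\sigma=\{y\in Q:t_j(y)=1\text{ for }j\in\sigma\}$. The open subset $Y_\sigma$ of $Y$ where $t_j>0$ for all $j\in\sigma$ splits as
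\[Y_\sigma=\R_{>0}^\sigma\times L_\sigma,\qquad L_\sigma=C(\lk\sigma)\times\cI^2,\]
and $Q_\sigma$ is a compact subset of the slice $\{(1,\dots,1)\}\times L_\sigma$.

As $\lk\sigma$ is a generalized homology sphere, $C(\lk\sigma)\times\R^8$ is a polyhedral homology manifold. The link of each of its points is an eightfold suspension, so it is simply connected. By (E), this space is a topological manifold. Hence $L_\sigma$ is a topological manifold of dimension at least $8$. In particular, $Y=L_\emptyset$ is a topological manifold of dimension $n+8$.

\begin{prop}\label{corners}
The manifold $Y$ has a stably parallelizable smooth structure which, for every nonempty $\sigma\in K$, is a product along $\R^\sigma_{>0}$ near $Q_\sigma$.
\end{prop}

\begin{proof}
By (H) applied to $\cI^2$, there is a local homeomorphism $Y\times\R\to C(K)\times\R^9$. The target is a contractible manifold, so by (S) it has a smooth structure, which is necessarily parallelizable. Pull this structure back to $Y\times\R$. The first part of (P) then gives a stably parallelizable smooth structure on $Y$.

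We now modify it by concordances, treating the nonempty simplices in order of nonincreasing cardinality. Let $\tau$ be the next simplex, and let $R$ be the union of the sets $Q_\sigma$ already treated. A point of $R\cap Q_\tau$ belongs to $Q_{\sigma\cup\tau}$ for some treated $\sigma$. The simplex $\sigma\cup\tau$ is strictly larger than $\tau$, so it has been treated too. Near this point the structure is a product along $\R_{>0}^{\sigma\cup\tau}$, and hence along $\R_{>0}^\tau$.

We can therefore choose a closed neighborhood $B$ of $R\cap Q_\tau$ in $Q_\tau$ near which the structure is a product along $\R_{>0}^\tau$. The closure of $Q_\tau\setminus B$ is compact and disjoint from $R$. Choose an open neighborhood $V$ of it with compact closure in $Y_\tau\setminus R$. Apply the local part of (P) in $Y_\tau$, with $D=Q_\tau$. The resulting concordance is constant outside $V$, so it extends to $Y$ and changes nothing near $R$. This completes the induction. Concordances preserve stable parallelizability, and the proposition follows.
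\end{proof}

\begin{prop}\label{smooth}
The space $\cZ_K\times\cI^2$ is $T^m$-equivariantly homeomorphic to a closed smooth $T^m$-manifold $Z$ which has an equivariant local diffeomorphism
\[Z\times\R^{m+1}\to\C^m\times\R^{n+9},\]
injective on each orbit.
\end{prop}

\begin{proof}
Give $Y$ the structure of Proposition \ref{corners}. If $j$ is a vertex of $K$, the function $t_j$ is smooth on a neighborhood of $Q_{\{j\}}$. Choose a smooth function $\zeta_j:Y\to[0,1]$ supported in this neighborhood and equal to $1$ near $Q_{\{j\}}$. If $j$ is not a vertex, put $\zeta_j=0$. The function
\[h_j=\zeta_j(1-t_j)+1-\zeta_j\]
is smooth on $Y$. On $Q$ it is nonnegative and vanishes exactly where $t_j=1$.

Let $y\in Q$ and $\sigma=\{j:t_j(y)=1\}$. Near $y$, we have $h_j=1-t_j$ for $j\in\sigma$, whereas $h_j>0$ and $t_j<1$ for $j\notin\sigma$. It follows that $Q$ is defined by the inequalities $h_j\ge0$ in some open neighborhood $Y'$ of $Q$. Moreover, by Proposition \ref{corners}, the differentials $dh_j$, $j\in\sigma$, are independent at $y$. Put
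\[Z=\{(z,y)\in\C^m\times Y':\ |z_j|^2=h_j(y)\text{ for all }j\}.\]
These $m$ equations have independent differentials along $Z$: use the variable $z_j$ for the indices with $z_j\ne0$, and the variable $y$ for the others. So $Z$ is a closed smooth invariant submanifold.

Write $y=(t,e)\in C(K)\times\cI^2$ and consider the two maps
\[
(\theta,y)\mapsto\Big(\big(\theta_j\sqrt{h_j(y)}\big)_j,\ y\Big),\qquad
(\theta,y)\mapsto\Big(\big(\theta_j\sqrt{1-t_j}\big)_j,\ e\Big).
\]
They are continuous equivariant surjections from the compact space $T^m\times Q$ onto $Z$ and onto $\cZ_K\times\cI^2$ respectively, and they have the same fibers. Hence these two spaces are equivariantly homeomorphic.

For an invariant metric, the gradients of the $m$ equations form an invariant framing of the normal bundle of $Z$. An invariant tubular neighborhood thus gives an equivariant open embedding $Z\times\R^m\to\C^m\times Y$. Multiply it by $\R$, and compose with a local diffeomorphism $Y\times\R\to\R^{n+9}$ given by (H). The result is injective on orbits, since $T^m$ acts trivially on $Y\times\R$.
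\end{proof}

\section{Complex structures and moment-angle complexes}

\begin{proof}[Proof of Theorem \ref{main}]
Assume assertion 1. Choose $\nu\in\{0,1,2,3\}$ such that $c=m+1+\nu$ is divisible by $4$, and put $\ell=n+9+\nu$. Multiplying the map of Proposition \ref{smooth} by $\R^\nu$, we get a map $Z\times\R^c\to\C^m\times\R^\ell$ as in Proposition \ref{fill}. Apply that proposition with the parallelizable manifold $M=\cI^{c/4}$. Since $Z\cong\cZ_K\times\cI^2$, we obtain a $T^m\times T^a$-invariant complex structure on $\cZ_K\times T^a\times\cI^b$, where
\[
a=n+11+\nu\le n+14,\qquad b=2+\frac c4+2(m+n+10+\nu)\le3m+2n+29 .
\]
This is assertion 2, which clearly implies assertion 3.

Assume assertion 3. The points of $\cZ_K$ without zero coordinate form an open subset, which $t_j=-\log|z_j|$ identifies with $T^m\times C(K)$. Hence $C(K)\times\R^d$ is a connected topological manifold for some $d$. At a point where $\{j:t_j>0\}=\sigma$, its local homology in degree $i$ is $\widetilde H_{i-d-|\sigma|-1}(\lk\sigma)$. A simplex of cardinality $n$ shows that the dimension of this manifold is $n+d$. So every link $\lk\sigma$ has the reduced homology of $S^{n-1-|\sigma|}$, which is assertion 1.
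\end{proof}

\begin{rmq}
By a theorem of Cai \cite{Ca}, assertion 1 holds exactly when $\cZ_K$ is a topological manifold. So Theorem \ref{main} covers all moment-angle manifolds.
\end{rmq}

\begin{rmq}
Suppose that assertion 2 holds with $b=0$. The torus has dimension $m+a$, the manifold has dimension $m+a+n$, and some stabilizer has dimension $n$. The action is therefore maximal in the sense of Ishida. His classification \cite{Is} then provides a complete fan whose underlying complex is the nerve of the hypersurfaces fixed by circle subgroups. This nerve is $K$, so $K$ is starshaped. Thus, for every other sphere, the Inoue factors in Theorem \ref{main} cannot all be replaced by circles, and the structure we obtain does not come from the LVMB construction.
\end{rmq}

\begin{exempl}
Let $K$ be the double suspension of a triangulated Poincar\'e homology sphere. It is a simplicial $5$-sphere, and $\cZ_K$ has no equivariant smooth structure \cite{CJ}. Nevertheless, $\cZ_K\times T^a\times\cI^b$ has an invariant complex structure for some $a\le20$ and some $b$.
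\end{exempl}

\end{document}
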